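\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathbb L}
\newcommand{\RR}{\mathbb R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\bh}{\mathbf h}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\Sem}{\mathbf{Sem}}
\renewcommand{\arraystretch}{1.3}

\title[Identity and cut]{Identity and cut: a short proof of Bourke's theorem on algebraic weak factorisation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourke proved that algebraic weak factorisation systems are equivalent to pairs of double categories with a lifting operation satisfying axioms of lifting and factorisation. We prove this from the definitions, using no colimits and no monadicity theorem. Both notions obey two rules: the identity of the middle object of a factorisation is a chosen diagonal, and chosen diagonals compose through that object. These rules imply all the monad, comonad and distributivity axioms.
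\end{abstract}

\maketitle

\section{Introduction}

An algebraic weak factorisation system (awfs) on a category $\C$ is a functorial factorisation with a comonad, a monad and a distributive law \cite{GT,G}. A \emph{lifting awfs} \cite{B} is a pair of double categories of maps with a lifting operation, subject to an axiom of lifting and an axiom of factorisation. The semantics functor sends an awfs to its coalgebras and algebras.

\begin{theorem}[Bourke \cite{B}]
For every category $\C$, the functor $\Sem\colon\mathbf{AWFS}(\C)\to\mathbf{LAWFS}(\C)$ is an equivalence of categories.
\end{theorem}

\subsection*{The known proof}
The only proof I know is Bourke's; later work such as \cite{C,WB} quotes the result. (A related reformulation \cite[Definition~2.18, Proposition~2.19]{BF} starts from a functorial factorisation.) Bourke's proof has three parts.
\begin{enumerate}
\item $\Sem$ is well defined by \cite[Proposition~20]{BG}.
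\item It is fully faithful by Riehl's theorem that double functors between algebras come from morphisms of awfs \cite[Lemma~6.9]{R}, combined with an analysis of the adjunction $\mathbf{LLP}\dashv\mathbf{RLP}$.
\item For essential surjectivity, one proves that a forgetful functor creates certain colimits and applies Beck's monadicity theorem. One then applies the Beck theorem for awfs \cite[Theorem~6]{BG}, whose proof constructs the comonad and the distributive law.
\end{enumerate}

\subsection*{What is new}
The proof below uses none of these results. It assumes only the elementary facts about algebras for a monad, such as the universal property of free algebras.

A diagonal determines the square that it fills, so a lifting operation is just a family of \emph{sets} $[\bj,\bk]$ of chosen diagonals. Suppose every map $f$ is factorised as a left map $\bL f$ followed by a right map $\bR f$, through an object $Ef$. Consider the rules
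\begin{gather}
1_{Ef}\in[\bL f,\bR f],\tag{Id}\\
x\in[\bj,\bR f]\ \text{ and }\ y\in[\bL f,\bk]\quad\Longrightarrow\quad yx\in[\bj,\bk].\tag{Cut}
\end{gather}
We show that both lifting awfs and awfs have such factorisations (Lemmas~\ref{lem:lifting} and~\ref{lem:awfs}). After that, the equations we need all hold for one reason: \emph{both sides are chosen diagonals of the same square}. This single argument gives the axioms of an awfs, of its algebras and of its morphisms. It also gives the following description, which I have not seen stated (Lemmas~\ref{lem:awfs} and~\ref{lem:build}).

\begin{quote}
\emph{An awfs is exactly a choice of a factorisation $f=Rf\cdot Lf$ of each map, and of a diagonal for each square $Lf\to Rg$, such that the chosen diagonals include the identities and are closed under composition.}
\end{quote}

\subsection*{Credits}
The map $m$ in Lemma~\ref{lem:lifting} is Garner's construction of a multiplication from a composition law; see \cite[Theorem~2.24]{R} and \cite{BR}. Bourke and Garner observed that the distributive law says that a certain map is a chosen diagonal \cite[\S2.5]{BG}, and Lemma~\ref{lem:sieve} is a variant of their Lemma~1. The description above is in the spirit of Manes's presentation of monads \cite{M} and of the two-sided Kleisli category of a distributive law \cite{PW}.

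\section{Definitions}

Size conventions are those of \cite{B}. A \emph{square} $(u,v)\colon j\to k$ is a morphism of $\C^{\mathbf 2}$, so $ku=vj$. Each map $d\colon\operatorname{cod}j\to\operatorname{dom}k$ is a diagonal of exactly one square $j\to k$, its \emph{boundary} $(dj,kd)$. A \emph{transversal} for $(j,k)$ is a set of such maps containing exactly one diagonal of each square. We use two facts constantly:
\begin{itemize}
\item two elements of a transversal with the same boundary are equal;
\item if one transversal for $(j,k)$ is contained in another, they are equal.
\end{itemize}
``Dually'' refers to $\C^{\mathrm{op}}$, where left and right are exchanged.

\subsection*{Lifting awfs}
A \emph{concrete double category} over $\C$ is a category with a faithful functor $\bj\mapsto j$ to $\C^{\mathbf 2}$, together with an associative and unital composition $\bj\bi$ of its objects, lying over composition in $\C$. We identify its morphisms with their underlying squares. It is required that morphisms $(a,b)\colon\bi\to\bi'$ and $(b,c)\colon\bj\to\bj'$ stack to a morphism $(a,c)\colon\bj\bi\to\bj'\bi'$, and that each $(a,a)$ is a morphism between units. A \emph{double functor} is a functor over $\C^{\mathbf 2}$ preserving this composition and its units.

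Let $\LL$ and $\RR$ be concrete double categories, with objects called \emph{left maps} and \emph{right maps}. An \emph{$\LL$-operation} on a map $k$ gives a transversal $P(\bj)$ for $(j,k)$ for each left map $\bj$, such that
\begin{gather}
P(\bj)\,b\subseteq P(\bi)\quad\text{for each morphism }(a,b)\colon\bi\to\bj,\tag{H}\\
P(\bj\bi)=\{d\in P(\bj): dj\in P(\bi)\}.\tag{V}
\end{gather}
The right side of (V) is always a transversal. It consists of the \emph{two-step} diagonals, found by lifting first against $\bi$ and then against $\bj$. So (H) and (V) are the horizontal and vertical compatibilities of \cite{B}. Dually, for an \emph{$\RR$-operation} on a map $j$, conditions (H) and (V) read
\[
a\,P(\bk)\subseteq P(\bl)\ \text{ for }(a,b)\colon\bk\to\bl,\qquad P(\bl\bk)=\{d\in P(\bk):kd\in P(\bl)\}.
\]

A \emph{lifting awfs} consists of $\LL$, $\RR$ and sets $[\bj,\bk]$, such that each $[-,\bk]$ is an $\LL$-operation on $k$, each $[\bj,-]$ is an $\RR$-operation on $j$, and the following hold.
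\begin{itemize}
\item[(A1)] Each $\LL$-operation on a map $k$ is $[-,\bk]$ for a unique right map $\bk$ over $k$; and dually.
\item[(A2)] A square $(a,b)\colon k\to l$ is a morphism $\bk\to\bl$ if and only if $a[\bj,\bk]\subseteq[\bj,\bl]$ for all $\bj$; and dually.
\item[(A3)] For each map $f$ there are a left map $\bL f$ and a right map $\bR f$ with $f=Rf\cdot Lf$, such that $(1,Rf)\colon Lf\to f$ is couniversal and $(Lf,1)\colon f\to Rf$ is universal for the respective functors to $\C^{\mathbf 2}$.
\end{itemize}
A morphism of lifting awfs is a pair of double functors $F\colon\LL\to\LL'$ and $G\colon\RR'\to\RR$ with $[F\bj,\bk]'=[\bj,G\bk]$.

Here (A1) and (A2) spell out Bourke's axiom of lifting, that $\RR\to\mathbf{RLP}(\LL)$ and $\LL\to\mathbf{LLP}(\RR)$ are invertible. Bourke does not assume that $\LL$ and $\RR$ are concrete. But $\mathbf{LLP}(\RR)$ and $\mathbf{RLP}(\LL)$ are concrete by construction, so every lifting awfs in his sense is isomorphic to one as above.

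\subsection*{Awfs}
An \emph{awfs} consists of a factorisation $f=Rf\cdot Lf$ of each map, through an object $Ef$, and diagonals
\begin{equation}\label{eq:data}
\begin{array}{lll}
E(u,v)&\text{of}&(Lg\cdot u,\;v\cdot Rf)\colon Lf\to Rg,\quad\text{for each }(u,v)\colon f\to g,\\
\mu_f&\text{of}&(1,RRf)\colon LRf\to Rf,\\
\Delta_f&\text{of}&(LLf,1)\colon Lf\to RLf.
\end{array}
\end{equation}
They must satisfy the following equations, and the duals of \eqref{eq:monad} for $\Delta$:
\begin{gather}
E(1,1)=1,\qquad E(u',v')E(u,v)=E(u'u,v'v),\label{eq:functor}\\
E(u,v)\mu_f=\mu_gE(E(u,v),v),\qquad \mu_fE(Lf,1)=1,\qquad \mu_f\mu_{Rf}=\mu_fE(\mu_f,1),\label{eq:monad}\\
\Delta_f\mu_f=\mu_{Lf}E(\Delta_f,\mu_f)\Delta_{Rf}.\label{eq:dist}
\end{gather}
This is the usual definition written in components. It says that $R$ is a monad on $\C^{\mathbf 2}$ with unit $(Lf,1)$ and multiplication $(\mu_f,1)$, and dually that $L$ is a comonad. Equation \eqref{eq:dist} is the only further condition for $(\Delta_f,\mu_f)\colon LRf\to RLf$ to be a distributive law.

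An \emph{algebra} $\bk=(k,p)$ is a map $k$ with a diagonal $p$ of $(1,Rk)\colon Lk\to k$ such that $p\mu_k=pE(p,1)$. A morphism $(a,b)\colon(k,p)\to(l,q)$ is a square with $ap=qE(a,b)$. \emph{Coalgebras} $\bj=(j,s)$ are dual. We write $\bR f=(Rf,\mu_f)$ and $\bL f=(Lf,\Delta_f)$ for the free algebra and the cofree coalgebra. The \emph{chosen diagonals} of the awfs are
\[
[\bj,\bk]=\{\,pE(u,v)s\mid (u,v)\colon j\to k\,\},\qquad K(f,g)=[\bL f,\bR g].
\]
These are transversals, since $pE(u,v)s$ has boundary $(u,v)$. They satisfy (H) in each variable, by \eqref{eq:functor} and the definition of (co)algebra morphisms.

A \emph{morphism of awfs} is a natural family of diagonals $\kappa_f\colon Ef\to E'f$ of the squares $(L'f,Rf)\colon Lf\to R'f$ such that
\[
\kappa_f\mu_f=\mu'_fE'(\kappa_f,1)\kappa_{Rf},\qquad \Delta'_f\kappa_f=\kappa_{L'f}E(1,\kappa_f)\Delta_f .
\]

\section{Identity and cut}

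\begin{lemma}\label{lem:lifting}
In a lifting awfs, every map $f$ factorises as a left map $\bL f$ followed by a right map $\bR f$ so that \textup{(Id)} and \textup{(Cut)} hold.
\end{lemma}

\begin{proof}
Choose factorisations as in (A3). We keep the left maps $\bL g$ and the maps $Rg$, and construct new right maps over the latter. Couniversality says:
\begin{itemize}
\item[$(*)$] for each left map $\bj$ and square $(u,v)\colon j\to g$, there is exactly one morphism $(u,b)\colon\bj\to\bL g$ with $Rg\cdot b=v$.
\end{itemize}
Fix $f$ and put $r=Rf$. Consider the maps for which the conclusion of (Cut) holds:
\[
Q(\bj)=\{\,x\colon\operatorname{cod}j\to Ef\ \mid\ [\bL f,\bk]\,x\subseteq[\bj,\bk]\text{ for all }\bk\,\}.
\]
Clearly $1\in Q(\bL f)$, and the family $Q$ inherits (H) and (V) from the families $[-,\bk]$. We shall find an $\LL$-operation $P\subseteq Q$ on $r$.

\emph{Step 1. If $u=Lf$ or $u=1$, then a square $(u,v)\colon j\to r$ has exactly one diagonal in $Q(\bj)$.}

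Let $u=Lf$. By (A2), these diagonals are the maps $x$ for which $(1,x)\colon\bj\to\bL f$ is a morphism and $rx=v$. There is exactly one, by $(*)$ for $(1,v)\colon j\to f$. In particular,
\begin{equation}\label{eq:one}
\text{$1$ is the only element of $Q(\bL f)$ with boundary $(Lf,r)$.}
\end{equation}
Now let $u=1$. By (V), a diagonal $x$ of $(Lf,v)\colon j\cdot Lf\to r$ lies in $Q(\bj\cdot\bL f)$ if and only if $x\in Q(\bj)$ and $xj\in Q(\bL f)$. By \eqref{eq:one}, the last condition means $xj=1$. So these $x$ are exactly the diagonals of $(1,v)$ in $Q(\bj)$, and the first case applies.

\emph{Step 2. Definition of $P$.} Let $m\in Q(\bL r)$ be the diagonal of $(1,Rr)\colon Lr\to r$, and put
\[
P(\bj)=\{\,mb\mid (u,b)\colon\bj\to\bL r\text{ is a morphism}\,\}.
\]
The boundary of $mb$ is $(u,Rr\cdot b)$, so $P(\bj)$ is a transversal by $(*)$. Clearly $P$ satisfies (H), and $P\subseteq Q$ because $Q$ satisfies (H).

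\emph{Step 3. $P$ satisfies \textup{(V)}.} First take $\bi_0=\bL r$, $\bj_0=\bL Rr$ and the square $(1,RRr)\colon j_0i_0\to r$. Its diagonal in $P(\bj_0\bi_0)$ and its two-step diagonal for $P$ both lie in $Q(\bj_0\bi_0)$. By Step~1 they are the same map $z$.

Now take any composable $\bi,\bj$ and any square $(u,v)\colon ji\to r$. Applying $(*)$ twice gives morphisms $(u,b)\colon\bi\to\bi_0$ and $(b,c)\colon\bj\to\bj_0$ with $Rr\cdot b=vj$ and $RRr\cdot c=v$. They stack to $(u,c)\colon\bj\bi\to\bj_0\bi_0$. Then $zc$ has boundary $(u,v)$, and (H) gives
\[
zc\in P(\bj\bi),\qquad zc\in P(\bj),\qquad zcj=zj_0b\in P(\bi).
\]
So the diagonal of $(u,v)$ in $P(\bj\bi)$ is its two-step diagonal.

By (A1), $P=[-,\bR f]$ for a right map $\bR f$ over $r$. The inclusion $P\subseteq Q$ is (Cut), and together with \eqref{eq:one} it gives (Id).
\end{proof}

\begin{lemma}\label{lem:awfs}
The chosen diagonals of an awfs satisfy \textup{(Id)} and \textup{(Cut)}. Moreover, for a square $(u,v)\colon f\to g$, an algebra $\bk=(k,p)$ and a coalgebra $\bj=(j,s)$,
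\begin{equation}\label{eq:chosen}
E(u,v)\in K(f,g),\qquad p\in[\bL k,\bk],\qquad s\in[\bj,\bR j].
\end{equation}
In particular $\mu_f\in K(Rf,f)$ and $\Delta_f\in K(f,Lf)$.
\end{lemma}

\begin{proof}
(Id) holds because $\mu_fE(Lf,Rf)\Delta_f=\mu_fE(Lf,1)\,E(1,Rf)\Delta_f=1$. Then \eqref{eq:chosen} follows by (H), using the morphisms $(E(u,v),v)\colon\bR f\to\bR g$, $(p,1)\colon\bR k\to\bk$ and $(1,s)\colon\bj\to\bL j$.

For (Cut), an element $x=\mu_fE(u,v)s$ of $[\bj,\bR f]$ has the form
\begin{equation}\label{eq:generic}
x=\mu_fb\quad\text{for a morphism }(u,b)\colon\bj\to\bL Rf,
\end{equation}
namely the composite $\bj\to\bL j\to\bL Rf$. Dually, $y\in[\bL f,\bk]$ has the form $a\Delta_f$ for a morphism $(a,w)\colon\bR Lf\to\bk$. Equation \eqref{eq:dist} says that $\Delta_f\mu_f\in[\bL Rf,\bR Lf]$. Hence $yx=a\Delta_f\mu_fb\in[\bj,\bk]$ by (H).
\end{proof}

\begin{lemma}\label{lem:build}
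Suppose given a factorisation $f=Rf\cdot Lf$ of each map, and transversals $K(f,g)$ for $(Lf,Rg)$ with $1\in K(f,f)$ and $K(g,h)K(f,g)\subseteq K(f,h)$. Then exactly one awfs has these factorisations and these sets $K(f,g)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:awfs} we must take $E(u,v)$, $\mu_f$ and $\Delta_f$ to be the diagonals in $K$ of the squares \eqref{eq:data}. In each row below, both sides of the equation lie in the stated transversal by hypothesis, and have the stated boundary by \eqref{eq:data}.
\[
\begin{array}{l|l|l}
\text{equation}&\text{transversal}&\text{boundary}\\\hline
E(1,1)=1&K(f,f)&(Lf,\ Rf)\\
E(u',v')E(u,v)=E(u'u,v'v)&K(f,h)&(Lh\cdot u'u,\ v'v\cdot Rf)\\
E(u,v)\mu_f=\mu_gE(E(u,v),v)&K(Rf,g)&(E(u,v),\ v\cdot RRf)\\
\mu_fE(Lf,1)=1&K(f,f)&(Lf,\ Rf)\\
\mu_f\mu_{Rf}=\mu_fE(\mu_f,1)&K(RRf,f)&(\mu_f,\ RRRf)
\end{array}
\]
The equations for $\Delta$ are dual. In the same way, every $x\in K(f,g)$ with boundary $(u,v)$ equals $\mu_gE(u,v)\Delta_f$. Taking $x=\Delta_f\mu_f\in K(Rf,Lf)$, whose boundary is $(\Delta_f,\mu_f)$, gives \eqref{eq:dist}. So we have an awfs, and the same formula shows that $K(f,g)=[\bL f,\bR g]$.
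\end{proof}

Given an awfs, a \emph{sieve} on a map $k$ is a family of transversals $S(f)$ for $(Lf,k)$ such that $S(g)K(f,g)\subseteq S(f)$. \emph{Cosieves} are dual.

\begin{lemma}\label{lem:sieve}
The assignment $\bk\mapsto[\bL-,\bk]$ is a bijection from algebras over $k$ to sieves on $k$. A square $(a,b)\colon k\to l$ is a morphism $\bk\to\bl$ if and only if $a[\bL f,\bk]\subseteq[\bL f,\bl]$ for all $f$.
\end{lemma}

\begin{proof}
The family $[\bL-,\bk]$ is a sieve by (Cut), and it determines $p$ by \eqref{eq:chosen}. Conversely, given a sieve $S$, let $p\in S(k)$ have boundary $(1,Rk)$. Both $p\mu_k$ and $pE(p,1)$ lie in $S(Rk)$ with boundary $(p,RRk)$, so $\bk=(k,p)$ is an algebra. Each element $pE(u,v)\Delta_f$ of $[\bL f,\bk]$ lies in $S(f)$, so $[\bL f,\bk]=S(f)$.

In the second claim, ``only if'' is (H). For ``if'', write $\bl=(l,q)$. Both $ap$ and $qE(a,b)$ lie in $[\bL k,\bl]$ with boundary $(a,b\cdot Rk)$.
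\end{proof}

\section{The functor $\Sem$}

The statement of the theorem presupposes the next result, which is known \cite[\S2.8 and Proposition~20]{BG}. It too follows from the two rules, and we prove it so that nothing is imported.

\begin{prop}\label{prop:sem}
The coalgebras, algebras and chosen diagonals of an awfs form a lifting awfs, functorially in the awfs.
\end{prop}

\begin{proof}
For a coalgebra $\bj=(j,s)$ we have
\begin{equation}\label{eq:reduce}
[\bj,\bk]=[\bL j,\bk]\,s .
\end{equation}
Here $\supseteq$ is (H), and $\subseteq$ holds because $pE(u,v)\in[\bL j,\bk]$ by Lemma~\ref{lem:awfs}.

\emph{Composition.} For composable algebras $\bk$ and $\bl$, the two-step diagonals $\{y\in[\bL f,\bk]:ky\in[\bL f,\bl]\}$ form a sieve on $lk$. Let $\bl\bk$ be the corresponding algebra. An identity map $1_C$ carries exactly one sieve, consisting of all maps $Ef\to C$, and this gives the units. Composition is associative, since both bracketings ask that $y$, $ky$ and $lky$ be chosen. The criterion of Lemma~\ref{lem:sieve} shows that morphisms stack and that each $(a,a)$ is a morphism between units. By \eqref{eq:reduce} and (H), every element of $[\bj,\bl\bk]$ is a two-step diagonal, so (V) holds. Coalgebras are dual. Since (V) forces these compositions, they are the ones used in \cite{B,BG}.

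\emph{Axioms.} (A3) is the universal property of cofree coalgebras and free algebras. Lemma~\ref{lem:sieve} and (H) give (A2) and the uniqueness in (A1). For existence, let $P$ be an operation on $k$ against the coalgebras. If $y\in[\bL g,\bl]$, then $y\mu_g\in[\bL Rg,\bl]$ by (Cut), and $y\mu_g\cdot LRg=y$. By (V) and (A2), $(1,\mu_g)$ is therefore a morphism $\bL Rg\cdot\bL g\to\bL g$. Hence
\[
P(\bL g)\,\mu_g\subseteq P(\bL Rg\cdot\bL g)\subseteq P(\bL Rg).
\]
By \eqref{eq:generic} and (H), it follows that $P(\bL-)$ is a sieve. Let $\bk$ be the corresponding algebra. Then $[\bj,\bk]=P(\bL j)s\subseteq P(\bj)$ by \eqref{eq:reduce}, so $P=[-,\bk]$. The other half of (A1) is dual.

\emph{Morphisms.} A morphism $\kappa$ of awfs induces the usual functors
\[
F(j,s)=(j,\kappa_js),\qquad G(k,p')=(k,p'\kappa_k),
\]
functorially in $\kappa$. Naturality of $\kappa$ gives $[F\bj,\bk]'=[\bj,G\bk]$. By (V) and the uniqueness in (A1), this implies that $F$ and $G$ preserve composition and units. We put $\Sem(\kappa)=(F,G)$.
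\end{proof}

\section{Proof of the theorem}

\subsection*{$\Sem$ is essentially surjective}
Let $(\LL,[\,,],\RR)$ be a lifting awfs, with factorisations as in Lemma~\ref{lem:lifting}. By Lemma~\ref{lem:build}, the sets $K(f,g)=[\bL f,\bR g]$ define an awfs. Write $\langle\,,\rangle$ for its chosen diagonals.

For a right map $\bk$, the family $[\bL-,\bk]$ is a sieve by (Cut). Let $J\bk$ be the corresponding algebra. By (H), (V) and Lemma~\ref{lem:sieve}, $J$ is a double functor. Dually, we get a double functor $I$ from left maps to coalgebras. Note that $I\bL f$ is the cofree coalgebra on $f$, since both have the cosieve $K(f,-)$.

If $I\bj=(j,s)$ and $J\bk=(k,p)$, then $s\in[\bj,\bR j]$ and $p\in[\bL k,\bk]$. So $pE(u,v)s\in[\bj,\bk]$ by (Cut), and therefore
\[
\langle I\bj,J\bk\rangle=[\bj,\bk].
\]
By (A1) and (A2), this shows that the faithful functor $J$ is injective on objects and full. It is also surjective on objects. Indeed, for an algebra $\bh$, the $\LL$-operation $\langle I-,\bh\rangle$ equals $[-,\bk]$ for some $\bk$ by (A1), and evaluating at the $\bL f$ shows that $\bh$ and $J\bk$ have the same sieve. Thus $J$ is invertible, and dually so is $I$. The pair $(I,J^{-1})$ is the required isomorphism of lifting awfs.

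\subsection*{$\Sem$ is full}
Let $(F,G)$ be a morphism between the images of two awfs, and write $T(\bj,\bk)=[F\bj,\bk]'=[\bj,G\bk]$. Let $\kappa_f\in T(\bL f,\bR'f)$ have boundary $(L'f,Rf)$. By (Cut) in the two awfs,
\[
y\kappa_fx\in T(\bj,\bk)\qquad\text{whenever }x\in[\bj,\bR f]\text{ and }y\in[\bL'f,\bk]'.
\]
Write $\bk=(k,p')$, $G\bk=(k,p)$, $\bj=(j,s)$ and $F\bj=(j,s')$. By the last display and Lemma~\ref{lem:awfs}, both sides of each equation below lie in the stated transversal. Both have the stated boundary.
\[
\begin{array}{l|l|l}
\text{equation}&\text{transversal}&\text{boundary}\\\hline
\kappa_gE(u,v)=E'(u,v)\kappa_f&T(\bL f,\bR'g)&(L'g\cdot u,\ v\cdot Rf)\\
\kappa_f\mu_f=\mu'_fE'(\kappa_f,1)\kappa_{Rf}&T(\bL Rf,\bR'f)&(\kappa_f,\ RRf)\\
\Delta'_f\kappa_f=\kappa_{L'f}E(1,\kappa_f)\Delta_f&T(\bL f,\bR'L'f)&(L'L'f,\ \kappa_f)\\
p=p'\kappa_k&T(\bL k,\bk)&(1,\ Rk)\\
s'=\kappa_js&T(\bj,\bR'j)&(L'j,\ 1)
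\end{array}
\]
The first three rows say that $\kappa$ is a morphism of awfs. The last two say that $\Sem(\kappa)=(F,G)$, since double functors between concrete double categories are determined by their values on objects.

\subsection*{$\Sem$ is faithful}
If $\Sem(\kappa)=(F,G)$, then $\kappa_f=\mu'_fE'(L'f,1)\kappa_f=\mu'_f\kappa_{R'f}E(L'f,1)$. Here $\mu'_f\kappa_{R'f}$ is the structure map of $G\bR'f$, so $G$ determines $\kappa$. This completes the proof. \qed

\begin{remark}
The proof of essential surjectivity used only the couniversal half $(*)$ of (A3). So it also proves Bourke's further result that either universal property in the axiom of factorisation suffices.
\end{remark}

\end{document}
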